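\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hr}{\widehat{\rho}^{(n)}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A Random Matrix Model of Quantum Relaxation at All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random matrix, reduced density matrix, Heisenberg time}

\begin{abstract}
Lebowitz, Lytova and Pastur found the $n\to\infty$ limit of the reduced
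density matrix of a two-level system coupled to an $n$-level reservoir by a
GUE matrix, for times in a bounded interval. We remove the restriction on
time. The convergence in mean is uniform in $t\in[0,\infty)$, so it holds at
the Heisenberg time and at every later time. We assume only that the limiting
density of states is not a point mass and that the initial energy avoids a
null set, and we show that neither assumption can be dropped. We also prove
that the van Hove limit can be taken jointly with $n\to\infty$, for a regular
reservoir as soon as the coupling constant satisfies $nv^2\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intr}

Lebowitz and Pastur \cite{LP} introduced a relative of the spin-boson model in
which a random matrix couples the spin to its reservoir. We study it in the
form given to it by Lebowitz, Lytova and Pastur \cite{LLP}.

Let $h=\operatorname{diag}(E_1,\dots,E_n)$ be a real matrix, depending on $n$,
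and suppose that the measures $\nu_0^{(n)}=n^{-1}\sum_j\delta_{E_j}$ converge
weakly to a probability measure $\nu_0$. No bound on $\|h\|$ is imposed. Let
$w$ be an $n\times n$ GUE matrix with $\E|w_{jl}|^2=1$. For $s,v>0$ the
Hamiltonian on $\C^2\otimes\C^n$ is
\begin{equation}\label{Ham}
H=s\sigma^z\otimes1+1\otimes h+v\sigma^x\otimes w/\sqrt n ,
\end{equation}
with the Pauli matrices $\sigma^x,\sigma^z$. The spin starts in a state
$\rho(0)$, and the reservoir in its eigenstate $e_k$, $k=k_n$. If $P_k$ is the
projection on $e_k$ and $\Tr_R$ is the partial trace over $\C^n$, the reduced
density matrix is
\begin{equation}\label{rdm}
\hr(t)=\Tr_R\,e^{-itH}(\rho(0)\otimes P_k)e^{itH}.
\end{equation}

The main theorem of \cite{LLP} (Theorem 4.1 there) says that if
$E_k\to E\in\supp\nu_0$, then $\E\hr(t)$ converges, uniformly on bounded
intervals of time, to a matrix $\rho(E,t)$ given by an explicit double contour
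integral. By Theorem 2.1 of the same paper, the entries of $\hr(t)$ have
variance at most $8v^2t^2/n$. Both the relaxation to equilibrium \cite{LP} and
the van Hove regime \cite{LLP} are then derived from $\rho(E,t)$, that is,
after $n$ has been sent to infinity. This leaves open what a large finite
system does at late times. The variance bound is void beyond $t\sim\sqrt n$,
and at the Heisenberg time $t\sim n$ the evolution resolves individual levels,
so that revivals become conceivable.

We prove (Theorem \ref{t:main}) that nothing new happens at any later time:
\begin{equation}\label{intro}
\lim_{n\to\infty}\ \sup_{t\ge0}\ \E\|\hr(t)-\rho(E,t)\|=0,
\end{equation}
provided that $\nu_0$ is not a point mass and
$\int(x-E)^{-2}\nu_0(dx)=\infty$. The second condition holds for
$\nu_0$-almost every $E$. Neither condition can be omitted, and the supremum
cannot be moved inside the expectation (Proposition \ref{p:sharp}).

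Let us compare this with later work. Concentration bounds for more general
systems were obtained in \cite{IB,BP}; they also deteriorate as $t$ grows, and
in \cite{IAB} the absence of revivals is an assumption. Relaxation is treated
in \cite{CES} for Wigner matrices and in \cite{EHRR} for deformed Wigner
matrices, with errors that grow with time. Typicality theorems (see
\cite{TTV,EHV}) describe the long time behaviour for most times or for most
initial states. For a pure GUE Hamiltonian, unitary invariance gives exact
formulas at every time \cite{VZ}, but \eqref{Ham} has no such invariance. We
know of no earlier result that covers every prescribed time for \eqref{Ham},
or for a general deformed GUE matrix.

The proof splits off a very small independent part of the Gaussian interaction
and averages over it. Its size is adapted to $t$: it destroys the averaged
propagator, yet it acts only within narrow energy windows. In these windows
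the eigenvectors are thermalized, and this lets us replace the small part by a
full $2n\times2n$ GUE matrix. A formula of Br\'ezin and Hikami \cite{BH} then
gives a bound valid at all times. The use of a small Gaussian component is
familiar from the theory of universality \cite{Jo,EY}. Eigenstate
thermalization is known in sharp form for deformed Wigner matrices (see
\cite{CEH} and its references). Guionnet, Huang and Wang \cite{GHW} use a weak
form of it to reduce matrix-valued loop equations to scalar ones, and it plays
a similar role here. We prove the version that we need directly.

Section \ref{s:sa} contains a finite size estimate, Section \ref{s:equi} the
equilibrium results, and Section \ref{s:evol} the proof of \eqref{intro}.
Section \ref{s:vH} treats the joint van Hove limit.

Throughout, a $2\times2$ matrix $A$ is identified with $A\otimes1$, Greek
indices take the values $\pm$, $e_{\alpha\beta}$ are the matrix units, and
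$\psi_\alpha=|\alpha\ra\otimes e_k$. Scalar products are antilinear in the
first argument. An event holds \emph{with overwhelming probability} (w.o.p.)
if its complement has probability $O(n^{-N})$ for each $N$, uniformly in the
parameters. Constants $C,c>0$ never depend on $n$ or $t$, and in Sections
\ref{s:equi} and \ref{s:evol} we take $n$ large.

\section{Selfaveraging and Finite Size Corrections}\label{s:sa}

We compare $H$ with a deterministic operator. Let
$\mathcal F=\bigoplus_{l\ge1}(\C^n)^{\otimes l}$, and let diagonal matrices
act on the first tensor factor. Put $\Omega=n^{-1/2}(1,\dots,1)$ and
$\ell x=\Omega\otimes x$. Then $\ell^*$ vanishes on the first summand, and
$\ell^*D\ell=n^{-1}\Tr D$ for diagonal $D$. On $\C^2\otimes\mathcal F$ define
\[
H^\circ=s\sigma^z+h+Q+Q^*,\qquad Q=v\sigma^x\otimes\ell .
\]
We identify $\C^2\otimes\C^n$ with the first summand. Let $\rho^\circ(t)$ be
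the reduced density matrix obtained from $\rho(0)\otimes P_k$ under $H^\circ$.

\begin{theorem}\label{t:sa}
Let $n,h,k,s,v$ be arbitrary.

(i) Let $X=A_0e^{it_1H}A_1\cdots e^{it_rH}A_r$, where the $A_j$ are
$2\times2$ contractions, and let $T=\sum|t_j|$. Let $X^\circ$ be the same
product with $H^\circ$ in place of $H$. For unit vectors
$\psi,\psi'\in\C^2\otimes e_k$,
\[
\mathbf{Var}\la\psi,X\psi'\ra\le\frac{(vT)^2}{n},\qquad
|\E\la\psi,X\psi'\ra-\la\psi,X^\circ\psi'\ra|\le\frac{3(vT)^4}{n^2}.
\]

(ii) The matrix $\rho^\circ(t)$ is the function $\rho(E,t)$ of \cite{LLP} for
the data $(\nu_0^{(n)},E_k)$, and with an absolute constant $C$
\begin{equation}\label{finite}
\|\E\hr(t)-\rho^\circ(t)\|\le\frac{48(vt)^4}{n^2},\qquad
\E\|\hr(t)-\rho^\circ(t)\|\le\frac{Cvt}{\sqrt n}.
\end{equation}
\end{theorem}

Estimates of this type are due to Parraud and to Parraud and Schnelli
\cite{Pa,PS}. We include a short proof, by a doubling interpolation in the
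manner of \cite{GT}, because we need the exact power of $T$ and no dependence
on $h$. It rests on two facts. The first is a standard consequence of Gaussian
integration by parts; $\partial_V$ is the derivative in the direction $V$.

\begin{proposition}\label{p:gauss}
Let $Z_0,Z_1$ be independent centred Gaussian vectors, let $V_0,V_1$ be
independent copies of them, and let
$Z_\theta=\sqrt{1-\theta}Z_0+\sqrt\theta Z_1$. For smooth functions with
bounded derivatives,
\begin{equation}\label{interp}
\frac{d}{d\theta}\E\Psi(Z_\theta)
=\frac12\E(\partial_{V_1}^2-\partial_{V_0}^2)\Psi(Z_\theta).
\end{equation}
If $Z,Z'$ are two $\theta$-correlated copies of a centred Gaussian vector and
$V$ is a further independent copy, then
\begin{equation}\label{cov}
\E\Psi_1(Z)\Psi_2(Z)-\E\Psi_1(Z)\E\Psi_2(Z)
=\int_0^1\E\,\partial_V\Psi_1(Z)\,\partial_V\Psi_2(Z')\,d\theta .
\end{equation}
In particular, $\mathbf{Var}\,\Psi(Z)\le\E|\partial_V\Psi(Z)|^2$.
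\end{proposition}

\begin{proposition}[Voiculescu \cite{Vo}, see also \cite{NS}]\label{p:free}
Fix $n$, and let $W^{[m]}$ be an $mn\times mn$ GUE matrix with entries of
variance $1/mn$. As $m\to\infty$, the expected normalized trace of any
polynomial in $W^{[m]}$ and diagonal matrices $D\otimes1_m$ converges to the
expectation, in the vector $\Omega$, of the same polynomial in $\ell+\ell^*$
and the matrices $D$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:sa}]
Regard $X$ as a function of $W=w/\sqrt n$. By Duhamel's formula,
$\partial_VX$ is an integral over $[0,T]$ of terms
$\pm iX_1(v\sigma^x\otimes V)X_2$ with contractions $X_1,X_2$. Hence
\begin{equation}\label{grad}
\begin{aligned}
\partial_V\la\psi,X\psi'\ra&=\Tr N_1V, &\Tr|N_1|&\le vT,\\
\partial_V\Tr X&=\Tr N_2V, &\|N_2\|&\le2vT .
\end{aligned}
\end{equation}
This is true for any deterministic contractions $A_j$ on the whole space. The
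variance bound follows.

Let $X^{[m]}$ be the product formed with $h\otimes1_m$ and $W^{[m]}$, and
place $\psi,\psi'$ in the first copy of $\C^2\otimes\C^n$. To compare $m=1$
with $m=2$, apply \eqref{interp} to $Z_1=W^{[2]}$ and to the direct sum $Z_0$
of two independent copies of $W$. With $J=1_n\oplus(-1_n)$ we have
\[
\E V_1YV_1-\E V_0YV_0=-(2n)^{-1}\Tr(JY)\,J .
\]
Therefore the derivative \eqref{interp} of $\E\la\psi,X\psi'\ra$ is an
integral, over a triangle of area $T^2/2$, of
\[
\pm\frac{v^2}{2n}\sum_{\alpha,\beta}\E\,
\la\psi,X_1(e_{-\alpha,-\beta}\otimes J)X_3\psi'\ra\,
\Tr\bigl((e_{\beta\alpha}\otimes J)X_2\bigr),
\]
where $X_1,X_2,X_3$ are consecutive pieces of $X$. Exchanging the two copies
preserves the law of $Z_\theta$ and changes the sign of $J$. So the trace has
mean zero, and each summand is a covariance. For a copy $V$ of $Z_\theta$ we
have $|\E\Tr N_1V\,\Tr N_2V|\le n^{-1}\|N_2\|\Tr|N_1|$. By \eqref{cov} and
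\eqref{grad}, each covariance is at most $2(vT)^2/n$. Thus
\[
|\E\la\psi,X^{[2]}\psi'\ra-\E\la\psi,X^{[1]}\psi'\ra|\le2(vT)^4/n^2 .
\]
Apply this bound with $n,2n,4n,\dots$ and sum. It remains to identify the
limit. By symmetry among the copies, $\E\la\psi,X^{[m]}\psi'\ra$ is a linear
combination of expected normalized traces of $n(P_k\otimes1_m)$ times blocks
of $X^{[m]}$. Expand the exponentials and use Proposition \ref{p:free}. The
limiting state is a trace and $P_k\Omega=n^{-1/2}e_k$, so the limit is
$\la\psi,X^\circ\psi'\ra$. This proves (i).

Taking $X=e^{itH}Ae^{-itH}$ gives \eqref{finite}; for the second bound we also
use that its left side is at most $2$. Finally, \cite[Theorem 4.1]{LLP},
applied to the sequence $h\otimes1_m$, identifies $\rho^\circ(t)$.
\end{proof}

\section{Equilibrium Properties}\label{s:equi}

Let $f_0(\zeta)=\int(x-\zeta)^{-1}\nu_0(dx)$. We write the equations for the
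density of states as
\begin{equation}\label{dyson}
\zeta_\alpha=z-\alpha s+v^2f_0(\zeta_{-\alpha}),\qquad
\Im\zeta_\alpha>0,\qquad\alpha=\pm .
\end{equation}
By \cite[Theorem 3.1]{LLP} they have an analytic solution for $\Im z>0$, and
the functions $f_\alpha=f_0(\zeta_\alpha)$ are Stieltjes transforms of
probability measures $\nu_\alpha$. Consequently $(E-\zeta_\alpha(z))^{-1}$ is
also the Stieltjes transform of a probability measure, which we denote by
$\mu_\alpha$. Let $\zeta$ and $f$ be the diagonal matrices with entries
$\zeta_\alpha$ and $f_\alpha$.

The \emph{bulk} $\cB$ is the set of real $z=\lambda$ for which \eqref{dyson}
is solvable. We denote the solution by $\zeta(\lambda+i0)$ and put
$\zeta(\bar z)=\overline{\zeta(z)}$. On $\cB$ the reduced microcanonical state
is
\[
\omega(\lambda)=\frac{\Im f(\lambda+i0)}{\Tr\Im f(\lambda+i0)} .
\]
If each of $z,z'$ is nonreal or of the form $\lambda\pm i0$ with
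$\lambda\in\cB$, define a linear map of $2\times2$ matrices by
\[
\cL_{z,z'}X=v^2\sigma^x\int(x-\zeta(z))^{-1}X(x-\zeta(z'))^{-1}\nu_0(dx)\,
\sigma^x .
\]
Thus $\cL e_{\alpha\beta}=v^2f_{\alpha\beta}e_{-\alpha,-\beta}$, where
\[
f_{\alpha\beta}=\int\frac{\nu_0(dx)}{(x-\zeta_\alpha(z))(x-\zeta_\beta(z'))}.
\]
A superscript $(n)$ means that $\nu_0$ is replaced by $\nu_0^{(n)}$. Given a
$2\times2$ matrix $A$, we write $a(\lambda)=\Tr\omega^{(n)}(\lambda)A$. From
now on $K$ is a finite union of compact intervals in $\cB$.

\begin{lemma}\label{l:dyson}
Suppose that $\nu_0$ is not a point mass.

(i) The solution of \eqref{dyson} is unique, $\cB$ is open, and $\zeta$
continues analytically from above across $\cB$. The map $1-\cL_{z,z'}$ is
invertible unless $\{z,z'\}=\{\lambda+i0,\lambda-i0\}$ for some $\lambda$.
Moreover, $\zeta^{(n)}\to\zeta$ locally uniformly in the upper half-plane and
uniformly in a complex neighbourhood of $K$.

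(ii) Let $\lambda,\lambda'\in K$, $z=\lambda\pm i0$ and $z'=\lambda'\pm i0$,
with any choice of the two signs. For every $A$ there is $X$ such that
\[
(1-\cL^{(n)}_{z,z'})X=A-a(\lambda),\qquad\|X\|\le C\|A\| .
\]

(iii) If $\int(x-E)^{-2}\nu_0(dx)=\infty$, then the $\mu_\alpha$ are
absolutely continuous and $\mu_\alpha(\cB)=1$.
\end{lemma}

\begin{proof}
(i) Put $I_\alpha=\int|x-\zeta_\alpha|^{-2}\nu_0(dx)$. The imaginary part of
\eqref{dyson} reads
$\Im\zeta_\alpha=\Im z+v^2I_{-\alpha}\Im\zeta_{-\alpha}$. Hence
\begin{equation}\label{II}
v^4I_+I_-\le1,\quad\text{with equality only for real }z .
\end{equation}
The map $1-\cL$ is singular on the span of $e_{\alpha\beta}$ and
$e_{-\alpha,-\beta}$ exactly when $v^4f_{\alpha\beta}f_{-\alpha,-\beta}=1$. By
\eqref{II}, this requires $z,z'$ to be real and both $f_{\alpha\beta}$ and
$f_{-\alpha,-\beta}$ to saturate the Cauchy--Schwarz inequality. Since
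$\supp\nu_0$ contains two points, we get
$\zeta_{\pm\alpha}(z)=\overline{\zeta_{\pm\beta}(z')}$. Then \eqref{dyson}
gives $z\mp\alpha s=z'\mp\beta s$. So $z,z'$ are the same real number,
$\alpha=\beta$, and the two solutions are complex conjugate. This argument
applies to any two solutions, before uniqueness is known. Subtracting their
equations gives
\begin{equation}\label{ward}
(1-\cL_{z,z'})(\zeta(z)-\zeta(z'))=z-z',
\end{equation}
and uniqueness follows. (For nonreal $z$ it holds for every $\nu_0$.) The
linearization of \eqref{dyson} is the invertible map $1-\cL_{z,z}$, and
$f_0^{(n)}\to f_0$ locally uniformly in the upper half-plane. The implicit
function theorem gives the remaining statements.

(ii) By (i) and compactness, we need only consider diagonal $A$, opposite
signs, and small $|\lambda-\lambda'|$. We omit the superscript $(n)$. At
$\lambda'=\lambda$ we have $v^2f_{++}=v^2I_+=\omega_{++}/\omega_{--}>0$. So
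for $\lambda'$ near $\lambda$ the matrices $1$ and
$(1-\cL)e_{++}=e_{++}-v^2f_{++}e_{--}$ form a basis of the diagonal matrices,
uniformly in $n$. Write $A=c_1+c_2(1-\cL)e_{++}$. The coefficients are bounded
and Lipschitz in $\lambda'$. At $\lambda'=\lambda$ we have $c_1=a(\lambda)$,
because then $\Tr\omega(1-\cL)e_{++}=0$. By \eqref{ward} we may take
\[
X=c_2e_{++}+\frac{c_1-a(\lambda)}{\lambda-\lambda'}(\zeta(z)-\zeta(z')),
\]
omitting the last term if $\lambda=\lambda'$.

(iii) For almost every $\lambda$, the limits $\zeta_\pm(\lambda+i0)$ exist,
are finite and differ from $E$. If the density of $\mu_\alpha$ is positive at
such a point, then $\Im\zeta_\alpha>0$, and so
$\Im\zeta_{-\alpha}=v^2\Im f_0(\zeta_\alpha)>0$. Thus $\lambda\in\cB$.

The singular part of $\mu_\alpha$ is carried by points $\lambda$ at which
$\zeta_\alpha(\lambda+iy)\to E$ as $y\downarrow0$. We show that there are
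none. At such a point $I_\alpha\to\infty$ by Fatou's lemma, so
$I_{-\alpha}\to0$ by \eqref{II}. Therefore $|\zeta_{-\alpha}|\to\infty$ and
$|\zeta_{-\alpha}|\sim v^2|f_\alpha|$. Fatou's lemma also gives
$\liminf|\zeta_{-\alpha}|^2I_{-\alpha}\ge1$, and \eqref{II} now yields
$\limsup I_\alpha/|f_\alpha|^2\le1$. Hence
\[
\int\Bigl|\frac1{(x-\zeta_\alpha)f_\alpha}-1\Bigr|^2\nu_0(dx)
=\frac{I_\alpha}{|f_\alpha|^2}-1\to0 .
\]
The integrand tends to $1$ at every $x\ne E$. So $\nu_0=\delta_E$, a
contradiction.
\end{proof}

These functions describe $H^\circ$ exactly. Put $M=(h-\zeta^{(n)}(z))^{-1}$.
Since $Q^*MQ=v^2\sigma^xf^{(n)}\sigma^x$, equation \eqref{dyson} gives the
factorization
\begin{equation}\label{fact}
H^\circ-z=(1+Q^*M)(M^{-1}+Q),
\end{equation}
of a kind that goes back to Haagerup's treatment of the $R$-transform
\cite{Ha}. Let $G^\circ(z)=(H^\circ-z)^{-1}$. For large $|\Im z|$ we obtain
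$G^\circ(z)\psi_\alpha=\sum_{l\ge0}(-MQ)^lM\psi_\alpha$, and the terms lie in
different summands of $\mathcal F$. It follows that
\begin{align}
\la\psi_\beta,G^\circ(z)\psi_\alpha\ra
&=\frac{\delta_{\alpha\beta}}{E_k-\zeta^{(n)}_\alpha(z)},\label{one}\\
\la G^\circ(z)\psi_\beta,AG^\circ(z')\psi_\alpha\ra
&=\frac{\bigl((1-\cL^{(n)}_{\bar z,z'})^{-1}A\bigr)_{\beta\alpha}}
{(E_k-\zeta^{(n)}_\beta(\bar z))(E_k-\zeta^{(n)}_\alpha(z'))}.\label{two}
\end{align}
By analyticity these formulas hold for all nonreal $z,z'$ and any $h$. The
second is the two-point formula of \cite{LLP}.

The next theorem says that every vector in a narrow spectral window of $H$ has
reduced state close to $\omega$. Let $\Pi_\lambda$ be the spectral projection
of $H$ on $[\lambda-\eta,\lambda+\eta]$, and put
\[
\epsilon=n^{-1/56},\qquad\|x\|_\lambda=\|x\|+n^{1/6}\|(H-\lambda)x\| .
\]

\begin{theorem}\label{t:eth}
Suppose that $\nu_0$ is not a point mass, and let $n^{-1/8}\le\eta\le1/2$.
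W.o.p., for all $\lambda,\lambda'\in K$ and all $2\times2$ matrices $A$,
\begin{equation}\label{eth1}
\|\Pi_\lambda(A-a(\lambda))\Pi_{\lambda'}\|\le C\eta^{1/7}\|A\|,
\end{equation}
with $C$ independent of $\eta$. Also w.o.p., for all such $\lambda,\lambda',A$
and all vectors $x,x'$,
\begin{equation}\label{eth2}
|\la x,(A-a(\lambda))x'\ra|\le C\epsilon\|A\|\,\|x\|_\lambda\|x'\|_{\lambda'} .
\end{equation}
\end{theorem}

Replacing $H$ by a matrix at distance at most $n^{-1/6}$ changes
$\|x\|_\lambda$ by a factor of at most $2$. So \eqref{eth2} is stable under
such perturbations.

\begin{proof}
Let $\|A\|\le1$. We first treat $H^\circ$. Suppose that $\|x\|\le1$ and
$\|(H^\circ-\lambda)x\|\le2\eta$. Let $M_\pm$ be the value of $M$ at
$\lambda\pm i0$, and let $\Gamma=\Im\zeta^{(n)}(\lambda+i0)\ge c$. Put
\[
y_\pm=\Gamma^{-1}(M_\pm^{-1}+Q)x,\qquad S_\pm=M_\pm^*Q .
\]
Then $x=\frac i2(y_+-y_-)$. We have $\|S_\pm\|\le C$, and $\|y_\pm\|\le C$
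because $M_\pm^{-1}+Q=H^\circ-\lambda-Q^*-Q^*M_\pm Q$. Equations \eqref{dyson}
and \eqref{fact} give
\[
S_\pm^*\Gamma S_\pm=v^2\sigma^x\Im f^{(n)}(\lambda+i0)\,\sigma^x=\Gamma,
\qquad(1+S_\pm^*)\Gamma y_\pm=(H^\circ-\lambda)x .
\]
Consequently
\[
\|\Gamma^{1/2}(1+S_\pm)y_\pm\|^2=2\Re\la y_\pm,(H^\circ-\lambda)x\ra\le C\eta ,
\]
that is, $y_\pm=-S_\pm y_\pm+O(\sqrt\eta)$. Do the same for a vector $x'$ at
the energy $\lambda'$. For signs $j,l$ and a $2\times2$ matrix $X$ we have
$S_j^*XS'_l=\cL^{(n)}_{z,z'}X$, where $z=\lambda+ji0$ and $z'=\lambda'-li0$.
Hence
\[
|\la y_j,(X-\cL^{(n)}_{z,z'}X)y_l'\ra|\le C\sqrt\eta\,\|X\| .
\]
Choosing $X$ by Lemma \ref{l:dyson}(ii) and summing over the signs, we get
\begin{equation}\label{ethfree}
|\la x,(A-a(\lambda))x'\ra|\le C\sqrt\eta .
\end{equation}

Now let $0\le g\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in
$[-2,2]$. Put
\[
Y=g\Bigl(\frac{H-\lambda}\eta\Bigr)(A-a(\lambda))\,
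g\Bigl(\frac{H-\lambda'}\eta\Bigr).
\]
By \eqref{ethfree}, the corresponding operator for $H^\circ$ has norm at most
$C\sqrt\eta$. Write each of the $4p$ factors $g$ in $(Y^*Y)^p$ as a Fourier
integral, and apply Theorem \ref{t:sa}(i) to each of the $2n$ diagonal
entries. This gives
\[
\E\Tr(Y^*Y)^p\le C^p(n\eta^p+\eta^{-4}n^{-1}),
\]
with $C$ independent of $p$. Let $p$ be the least integer with
$\eta^p\le n^{-3/2}$. Then $p\ge12$, the right side is at most
$2C^pn^{-1/2}$, and
\[
\E\|Y\|\le Cn^{-1/(4p)}\le C\eta^{(p-1)/(6p)}\le C\eta^{1/7}.
\]
As a function of $w$, the norm $\|Y\|$ is Lipschitz with constant
$C/(\eta\sqrt n)\le Cn^{-3/8}$. By Gaussian concentration,
$\|Y\|\le C\eta^{1/7}$ w.o.p. A union bound over the matrix units and over a
grid of mesh $1/n$ in $(\lambda,\lambda')$ proves \eqref{eth1}. To obtain
\eqref{eth2}, take $\eta=n^{-1/8}$ and note that
$\|(1-\Pi_\lambda)x\|\le n^{1/8}\|(H-\lambda)x\|\le\epsilon\|x\|_\lambda$.
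\end{proof}

We also need a weak local law for small perturbations of $H$. Stronger laws
for matrices of this kind are known \cite{AEKN,EKN}; the proof below follows
the standard scheme \cite{EY}. Let $\widetilde w$ be an independent
$2n\times2n$ GUE matrix with entries of unit variance, and put $\xi=1/500$.

\begin{lemma}\label{l:ll}
Suppose that $\nu_0$ is not a point mass. Let
\[
\widetilde H=s\sigma^z+h+n^{-1/2}(v_1\sigma^x\otimes w+v_2\widetilde w)+r,
\qquad|v_1^2-v^2|+v_2^2+|r|\le n^{-1/3}.
\]
Let $G=(\widetilde H-z)^{-1}$ have $2\times2$ diagonal blocks $G_{jj}$, and
put $m=n^{-1}\Tr_RG$. W.o.p., for all $z=x+iy$ with $x\in K$ and
$n^{\xi-1}\le y\le1$,
\begin{equation}\label{ll}
\|m(z)-f^{(n)}(z)\|\le C(ny)^{-1/4},\qquad\max_j\|G_{jj}(z)\|\le C .
\end{equation}
On this event, for all $x\in K$, $y\ne0$ and $t>0$, the eigenvalues of
$\widetilde H$ satisfy
\begin{equation}\label{count}
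\begin{aligned}
\sum_i|\lambda_i-x-iy|^{-1}&\le Cn^\xi(n+|y|^{-1}),\\
\sum_i\min(t,|\lambda_i-x|^{-1})^2&\le Cn^\xi t(n+t).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Remove the $j$th block row and column of $\widetilde H$. Let $G^{(j)}$ be the
resolvent of the minor, $m^{(j)}=n^{-1}\Tr_RG^{(j)}$, and let $Y_j$ be the
removed column without its diagonal block. By Schur's formula, w.o.p.,
\[
G_{jj}^{-1}=E_j+s\sigma^z-z-Y_j^*G^{(j)}Y_j+O(n^{-1/3}).
\]
The Gaussian matrix $Y_j$ is independent of $G^{(j)}$, and
$\Tr|G^{(j)}|^2=y^{-1}\Im\Tr G^{(j)}$. So concentration of Gaussian quadratic
forms gives, w.o.p.,
\[
\|Y_j^*G^{(j)}Y_j-v_1^2\sigma^xm^{(j)}\sigma^x-v_2^2\Tr m^{(j)}\|
\le n^{\xi/4}\bigl(\|m^{(j)}\|/ny\bigr)^{1/2}+1/n .
\]
By a net argument this holds simultaneously for $x\in K$ and
$n^{\xi-1}\le y\le y_0$, where $y_0$ is any constant. Moreover
$\|m-m^{(j)}\|\le C/ny$, since $G-G^{(j)}$ has rank at most two.

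Put $U=v^2\sigma^x(m-f^{(n)})\sigma^x$. Lemma \ref{l:dyson}(i) gives
$\Im\zeta^{(n)}\ge c$ and $\|(1-\cL^{(n)}_{z,z})^{-1}\|\le C$ for $x\in K$ and
all $y>0$; for large $y$ both bounds are trivial. Thus there is a small
$c_0>0$, independent of $y_0$, such that whenever $\|U\|\le c_0$,
\[
G_{jj}=\bigl(E_j-\zeta^{(n)}-U+O((ny)^{-1/4})\bigr)^{-1}=O(1).
\]
Expanding and averaging over $j$, we find
$(1-\cL^{(n)}_{z,z})U=O(\|U\|^2+(ny)^{-1/4})$. After decreasing $c_0$, the
bound $\|U\|\le c_0$ therefore implies $\|U\|\le C(ny)^{-1/4}$. At $y=y_0$ we
have $\|U\|\le2v^2/y_0<c_0$ if $y_0$ is large. Continuity in $y$ proves
\eqref{ll}.

It follows that for every $y>0$ there are at most $C(n^\xi+ny)$ eigenvalues
within distance $y$ of $x\in K$. Dyadic summation gives \eqref{count}.
\end{proof}

\section{Time Evolution}\label{s:evol}

We can now state the main result. The parameters $s,v>0$ are fixed.

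\begin{theorem}\label{t:main}
Suppose that $\nu_0$ is not a point mass, and that $E_k\to E$, where
\begin{equation}\label{condE}
\int\frac{\nu_0(dx)}{(x-E)^2}=\infty .
\end{equation}
Then for every initial state $\rho(0)$
\begin{equation}\label{unif}
\lim_{n\to\infty}\ \sup_{t\ge0}\ \E\|\hr(t)-\rho(E,t)\|=0 .
\end{equation}
Moreover, for every sequence $t_n\to\infty$, however slow or fast,
\begin{equation}\label{relax}
\lim_{n\to\infty}\E\|\hr(t_n)-\rho_\infty\|=0,\qquad
\rho_\infty=\sum_\alpha\rho_{\alpha\alpha}(0)
\int_{\cB}\omega(\lambda)\,\mu_\alpha(d\lambda).
\end{equation}
\end{theorem}

\begin{remark}
The diagonal matrix $\rho_\infty$ is the state found in \cite[Section 4.2]{LP}
by taking first $n\to\infty$ and then $t\to\infty$. If \eqref{condE} fails,
then $\nu_0([E-r,E+r])=O(r^2)$. So \eqref{condE} holds for $\nu_0$-almost
every $E$, and at every atom and every point where $\nu_0$ has a positive
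continuous density.
\end{remark}

The proof uses two lemmas. The first concerns a full GUE perturbation and
requires nothing of the unperturbed spectrum.

\begin{lemma}\label{l:BH}
Let $D=\operatorname{diag}(d_1,\dots,d_{2n})$ be real, let $\gamma,t>0$, and
put $y=1/t+\gamma t/2$. Then $\E e^{it(D+\sqrt\gamma\,\widetilde w)}$ is
diagonal, and the modulus of its $l$th entry is at most
\begin{equation}\label{BHbound}
\frac1t\int_{\mathbb R}
\exp\Bigl(-\frac\gamma y\Im\Tr(D-x-iy)^{-1}\Bigr)\frac{dx}{(x-d_l)^2+y^2}
\le\frac{2\pi}{\gamma t^2}.
\end{equation}
\end{lemma}

\begin{proof}
The matrix is diagonal because it commutes with all diagonal unitaries. The
formula of Br\'ezin and Hikami \cite[Section 2]{BH} reads, in our
normalization,
\[
\E\Tr e^{it(D+\sqrt\gamma\,\widetilde w)}
=\frac{e^{-\gamma t^2/2}}{i\gamma t}\oint\frac{du}{2\pi i}\,e^{itu}
\prod_j\Bigl(1+\frac{i\gamma t}{u-d_j}\Bigr),
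\]
where the contour encloses all the $d_j$. Differentiating in $d_l$ shows that
the $l$th entry equals
\[
\frac{e^{-\gamma t^2/2}}{it}\oint\frac{du}{2\pi i}\,
\frac{e^{itu}}{(u-d_l)^2}\prod_{j\ne l}\Bigl(1+\frac{i\gamma t}{u-d_j}\Bigr).
\]
Open the contour to the line $u=x-iy$. On this line
$e^{-\gamma t^2/2}|e^{itu}|=e$, and
\[
\Bigl|1+\frac{i\gamma t}{u-d_j}\Bigr|^2=1-\frac{2\gamma}{(x-d_j)^2+y^2}.
\]
Use $1-q\le e^{-q}$. Including the index $j=l$ in the resulting exponent costs
a factor of at most $e^{\gamma/y^2}\le e^{1/2}$, and $e^{3/2}<2\pi$.
\end{proof}

The second lemma says that different energies dephase, and remain dephased.

\begin{lemma}\label{l:deph}
Suppose that $\nu_0$ is not a point mass and that $E_k\to E$. Let
$0\le\varphi_1,\varphi_2\le1$ be smooth functions with disjoint supports in
the interior of $K$. Let $\psi\in\C^2\otimes e_k$ be a unit vector and let
$\|A\|\le1$. Put
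\[
F_j(x)=\varphi_j(x)e^{-itx},\qquad\Phi=\la F_1(H)\psi,AF_2(H)\psi\ra .
\]
Then $\E|\Phi|\to0$ whenever $t=t_n\to\infty$. For all $t\ge n^{2/5}$ we have
$\E|\Phi|\le Cn^{-1/400}$.
\end{lemma}

\begin{proof}
Suppose first that $1\le t\le n^{2/5}$. Writing the $\varphi_j$ as Fourier
integrals and using Theorem \ref{t:sa}(i), we replace $H$ by $H^\circ$ with a
mean error $O(t/\sqrt n)$. By Stone's formula and \eqref{two}, the result is
\[
\iint e^{it(\lambda-\lambda')}\varphi_1(\lambda)\varphi_2(\lambda')
p_n(\lambda,\lambda')\,d\lambda\,d\lambda',
\]
where $p_n$ is a linear combination of boundary values of \eqref{two}. The
supports are disjoint, so by Lemma \ref{l:dyson}(i) these boundary values
converge uniformly to continuous functions as $n\to\infty$. The
Riemann--Lebesgue lemma shows that the integral tends to zero.

From now on $t\ge n^{2/5}$. Put
\begin{equation}\label{param}
L=n^{1/200},\qquad b=\frac{L}{t(n+t)} .
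\end{equation}
We shall use the inequalities
\[
bt^2\le L,\qquad bn\le L/t\le n^{-0.39},\qquad\epsilon n^\xi L\le L^{-1}.
\]
Write $H=H_0+B$. Here $H_0$ is \eqref{Ham} with $v^2$ replaced by $v^2-bn$,
and $B=\sqrt b\,\sigma^x\otimes w'$ with an independent GUE matrix $w'$. Let
$\E_0$ be the expectation conditional on $H_0$. Since
$\|B\|\le C\sqrt{bn}$ w.o.p., all Hamiltonians below lie w.o.p.\ within
$n^{-1/6}$ of one another. Each of them is covered by Lemma \ref{l:ll}. We
prove three estimates:
\begin{align}
\E|\Phi-\E_0\Phi|^2&\le CLn^{-1/4},\label{st1}\\
\E\bigl|\E_0\Phi-\la\E_0F_1(H)\psi,A\,\E_0F_2(H)\psi\ra\bigr|
&\le CL^{-1},\label{st2}\\
\E\|\E_0F_2(H)\|&\le CL^{-1/2}.\label{st3}
\end{align}
Together they give $\E|\Phi|\le CL^{-1/2}$, as required. Each integrand below
is bounded by $CnL$ on the whole probability space, \emph{uniformly in $t$}.
So the exceptional events of Section \ref{s:equi} contribute negligibly,
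however large $t$ is.

\smallskip
\emph{Step 1: proof of \eqref{st1}.} Let $(\lambda_i,u_i)$ be the eigenpairs
of $H$, and let $F_j[x,y]$ be the divided difference of $F_j$. Then
\begin{equation}\label{DK}
\partial_VF_j(H)\psi=\sum_iu_i\la u_i,Vx_i\ra,\qquad
x_i=F_j[\lambda_i,H]\psi .
\end{equation}
We have $|F_j[x,y]|\le C\min(t,|x-y|^{-1})$. Also $|F_j[x,y]|\le C$ if $x$ or
$y$ lies outside a fixed neighbourhood of $\supp\varphi_j$. In particular
$\|x_i\|\le Ct$ always.

The derivative $\partial_V\Phi$ is a sum of two terms. Up to complex
conjugation, each has the form $\Tr VN$ with $N=\sum_i\bar d_i\,x_iu_i^*$ and
$\sum|d_i|^2\le1$. Thus $\Tr N^*N\le\max_i\|x_i\|^2$. If $V$ is an independent
copy of $B$, the mean square of $\Tr VN$ over $V$ is at most $2b\Tr N^*N$.

For $\lambda_i\in K$, the bound on $G_{kk}$ in \eqref{ll} shows that the
spectral measure of $\psi$ gives mass $O(n^{-1/4})$ to the interval of radius
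$n^{-1/4}$ about $\lambda_i$. So w.o.p.
\[
\|x_i\|^2\le C(t^2n^{-1/4}+n^{1/2})\le Ct^2n^{-1/4}.
\]
For $\lambda_i\notin K$ we have $\|x_i\|\le C$. The variance bound in
Proposition \ref{p:gauss} now gives \eqref{st1}.

\smallskip
\emph{Step 2: proof of \eqref{st2}.} Apply \eqref{cov} conditionally on $H_0$.
It involves two correlated matrices $H=H_0+B$ and $H'=H_0+B'$. Let
$\lambda_i,u_i,x_i$ refer to $(H,F_1)$ and $\lambda'_j,u'_j,x'_j$ to
$(H',F_2)$, as in \eqref{DK}. For any matrix $Y$, the average of $VYV$ over $V$
is $b\,\sigma^x(\Tr_RY)\sigma^x$. So the integrand in \eqref{cov} is
\begin{equation}\label{ladder}
b\sum_{i,j}\la u_i,Au'_j\ra\,\la x_i,\sigma^xR_{ij}\sigma^xx'_j\ra,\qquad
R_{ij}=\Tr_R\bigl(u_i(u'_j)^*\bigr).
\end{equation}
The entries of $R_{ij}$ are the numbers $\la u_j',e_{\alpha\beta}u_i\ra$. By
the Cauchy--Schwarz and Bessel inequalities, the matrix with entries
$|\la u_i,Au'_j\ra|\,\|R_{ij}\|$ has row and column sums at most $2$.

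Put $r_i=\|x_i\|+n^{1/6}$ and $r'_j=\|x'_j\|+n^{1/6}$. We claim that w.o.p.
\begin{equation}\label{claim}
|\la x_i,Xx'_j\ra|\le C\epsilon\|X\|r_ir'_j
\end{equation}
for all $i,j$ and all $2\times2$ matrices $X$. Fix disjoint compact
neighbourhoods $K_1,K_2\subset K$ of the two supports. If
$\lambda_i\notin K_1$, then $\|x_i\|\le C\le C\epsilon r_i$, and \eqref{claim}
follows. The case $\lambda'_j\notin K_2$ is the same. In the remaining case we
use
\[
(H-\lambda_i)x_i=(F_1(H)-F_1(\lambda_i))\psi .
\]
It gives $\|x_i\|_{\lambda_i}\le Cr_i$, and likewise
$\|x'_j\|_{\lambda'_j}\le Cr'_j$. Since $|\lambda_i-\lambda'_j|\ge c$, we also
have $|\la x_i,x'_j\ra|\le Cn^{-1/6}r_ir'_j$. Now \eqref{claim} follows from
\eqref{eth2}.

By \eqref{count}, w.o.p.,
\[
\sum_i\|x_i\|^2\le\max_l\sum_i|F_1[\lambda_i,\lambda_l]|^2\le Cn^\xi t(n+t).
\]
The same bound holds for $\sum r_i^2$, because $n^{4/3}\le nt$, and also for
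$\sum(r'_j)^2$. Schur's test bounds \eqref{ladder} by
$C\epsilon n^\xi b\,t(n+t)=C\epsilon n^\xi L$. This proves \eqref{st2}.

\smallskip
\emph{Step 3: comparison with the full GUE.} Fix $\lambda_*\in\supp\varphi_2$.
Let $F(x)=\chi(x)e^{-itx}$, where
$\chi(x)=g((x-\lambda_*)/\epsilon)$ and $g$ is the cutoff from the proof of
Theorem \ref{t:eth}. Put $\omega_*=\omega^{(n)}(\lambda_*)$ and
\[
\kappa=\Tr(\sigma^x\omega_*)^2,\qquad
\Lambda=\sigma^x\omega_*\sigma^x-\kappa,\qquad
q=\Tr\Lambda f^{(n)}(\lambda_*+i0).
\]
Then $c\le\kappa\le1/2$ and $\Tr\Lambda\omega_*=0$. The last identity shows
that $q$ is real. Consider the interpolation
\[
H(\theta)=H_0+\sqrt\theta\,B+\sqrt{(1-\theta)\kappa b}\;\widetilde w
-(1-\theta)bnq,\qquad H(1)=H .
\]
Let $G$ be its resolvent and $m=n^{-1}\Tr_RG$. By \eqref{interp},
\[
\frac d{d\theta}\E_0G(z)=bn\,\E_0\,G(z)X(z)G(z),\qquad
X=\sigma^xm\sigma^x-\kappa\Tr m-q .
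\]
Since $\|F^{(j)}\|_\infty\le C_jt^j$, the function $F$ has an almost analytic
extension $\widetilde F(x+iy)$, supported in $x\in\supp\chi$, $|y|\le1/t$,
with $|\bar\partial\widetilde F|\le Ct(t|y|)^3$. The Helffer--Sj\"ostrand
formula gives
\begin{equation}\label{HS}
\frac d{d\theta}\E_0F(H(\theta))
=\frac{bn}\pi\,\E_0\int\bar\partial\widetilde F(z)\,G(z)X(z)G(z)\,dx\,dy .
\end{equation}

We split $X=X_1+X_2$, where
\[
X_1=\sigma^xm\sigma^x-\Tr(\omega_*\sigma^xm\sigma^x),\qquad
X_2=\Tr\Lambda m-q .
\]
Put $\Theta(y)=n^\xi(1+(n|y|)^{-1})$. The following bounds hold w.o.p.\ on the
support of $\widetilde F$. By \eqref{count}, $\|m(z)\|\le C\Theta(y)$. For a
unit vector $u$, we have $\|Gu\|_x\le C(\|Gu\|+n^{1/6})$, and the same holds
for $G^*$. Also $\|\omega^{(n)}(x)-\omega_*\|\le C\epsilon$. Therefore
\eqref{eth2} gives, for all unit vectors $u,u'$,
\begin{equation}\label{X1}
|\la u',GX_1Gu\ra|\le C\epsilon\,\Theta(y)
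(\|G^*u'\|+n^{1/6})(\|Gu\|+n^{1/6}).
\end{equation}
To bound the scalar $X_2$, let $z_*=\lambda_*+i\epsilon$, and let
$(\lambda_i,u_i)$ be the eigenpairs of $H(\theta)$. We have
\[
|\la u_i,\Lambda u_i\ra|\le C|\lambda_i-z_*| .
\]
For $\lambda_i\in K$ this follows from \eqref{eth2} and
$\Tr\Lambda\omega_*=0$; for other $\lambda_i$ it is trivial. Hence
\[
|\Tr\Lambda(m(z)-m(z_*))|
\le\frac1n\sum_i\frac{|z-z_*|\,|\la u_i,\Lambda u_i\ra|}
{|\lambda_i-z|\,|\lambda_i-z_*|}\le C\epsilon\,\Theta(y).
\]
By \eqref{ll}, $\Tr\Lambda m(z_*)=q+O(\epsilon)$. Thus
$|X_2|\le C\epsilon\Theta(y)$, and \eqref{X1} holds with $X$ in place of
$X_1$.

Now $\int\|G(x+iy)u\|^2dx=\pi/|y|$ and $n^{1/3}\le t\le1/|y|$. So w.o.p.\ the
integral in \eqref{HS}, multiplied by $bn$, has norm at most
\[
C\epsilon\,bn\int_0^{1/t}t(ty)^3\Theta(y)\frac{dy}y
\le C\epsilon n^\xi b\,t(n+t)\le CL^{-1}.
\]
The trivial bound $\|m\|\le1/|y|$ gives $CnL$ in the same way.

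\smallskip
\emph{Step 4: proof of \eqref{st3}.} At the endpoint $\theta=0$,
\[
\|\E_0F(H(0))\|\le\|\E_0\bigl[e^{-itH(0)}\bigr]\chi(H_0)\|
+C\epsilon^{-1}\sqrt{bn}.
\]
Apply Lemma \ref{l:BH} in an eigenbasis of $H_0$, with $\gamma=\kappa b$ and
$d_l\in\supp\chi$. If $bt^2\ge\sqrt L$, it gives the bound $CL^{-1/2}$ at
once. Otherwise \eqref{param} implies $t\le n/(\sqrt L-1)$, and
\[
n^{\xi-1}\le1/t\le y\le\sqrt L/t\le1,\qquad\gamma n/y\ge c\sqrt L .
\]
By \eqref{ll} for $H_0$, w.o.p.\ $\Im\Tr(H_0-x-iy)^{-1}\ge cn$ for $x\in K$.
So the part $x\in K$ of \eqref{BHbound} is $O(e^{-c\sqrt L})$. The rest is
$O(1/t)$, since $d_l$ is at distance at least $c$ from the complement of $K$.
Combining this with Step 3, we find for any $O(1/\epsilon)$ points
$\lambda_p\in\supp\varphi_2$ that the corresponding functions $F=F_{(p)}$
satisfy
\begin{equation}\label{windows}
\E\max_p\|\E_0F_{(p)}(H)\|\le CL^{-1/2}.
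\end{equation}

Choose these points together with smooth real functions $\vartheta_p$ on the
scale $\epsilon$, supported in $[\lambda_p-\epsilon,\lambda_p+\epsilon]$, such
that $\sum\vartheta_p^2\le1$, with equality on $\supp\varphi_2$. Then
\[
F_2(H)=\sum_p\vartheta_p(H)F_{(p)}(H)\vartheta_p(H)\varphi_2(H).
\]
Replacing $H$ by $H_0$ in $\vartheta_p$ and $\varphi_2$ costs
$C\epsilon^{-2}\|B\|$, whose mean is $O(L^{-1})$. For any matrices $Z_p$,
\[
\Bigl\|\sum_p\vartheta_p(H_0)Z_p\vartheta_p(H_0)\Bigr\|\le\max_p\|Z_p\| .
\]
So \eqref{st3} follows from \eqref{windows}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By linearity we may assume that $\rho(0)$ is the projection on a unit vector
$\phi$. Put $\psi=\phi\otimes e_k$ and $\mu=\sum|\phi_\alpha|^2\mu_\alpha$. By
Theorem \ref{t:sa}(i), \eqref{one} and Lemma \ref{l:dyson}(i),
\begin{equation}\label{spec}
\E\Bigl|\la\psi,\varphi(H)\psi\ra-\int\varphi\,d\mu\Bigr|\to0
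\qquad\text{for }\varphi\in C_c^\infty(\mathbb R).
\end{equation}

Let $\delta>0$. By Lemma \ref{l:dyson}(iii), we can choose $K$ with
$\mu(K)>1-\delta^2$. Let $\eta>0$ be small. Since $\mu$ has no atoms, there
are finitely many smooth functions $0\le\varphi_p\le1$, with pairwise disjoint
supports in the interior of $K$, such that
\[
\supp\varphi_p\subset[\lambda_p-\eta,\lambda_p+\eta],\quad\lambda_p\in K,
\qquad\int\Bigl(1-\sum_p\varphi_p^2\Bigr)d\mu\le2\delta^2 .
\]
Put $\Psi=e^{-it_nH}\psi$ and $\Psi_p=\varphi_p(H)\Psi$. By \eqref{spec},
$\E\|\Psi-\sum\Psi_p\|^2\le3\delta^2$ for large $n$.

Let $\|A\|\le1$. For $p\ne p'$, Lemma \ref{l:deph} gives
$\E|\la\Psi_p,A\Psi_{p'}\ra|\to0$. For the diagonal terms, \eqref{eth1} gives
w.o.p.
\[
\Bigl|\sum_p\la\Psi_p,A\Psi_p\ra-\sum_pa(\lambda_p)\|\Psi_p\|^2\Bigr|
\le C_K\eta^{1/7}.
\]
Here $\|\Psi_p\|^2\to\int\varphi_p^2d\mu$ in mean, and
$a(\lambda_p)\to\Tr\omega(\lambda_p)A$. Since $\omega$ is Lipschitz on $K$, we
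conclude that
\[
\limsup_{n\to\infty}\E\bigl|\la\Psi,A\Psi\ra-\Tr\rho_\infty A\bigr|
\le C\delta+C_K\eta^{1/7},
\]
with an absolute constant $C$. Letting $\eta\to0$ and then $\delta\to0$ proves
\eqref{relax}.

Condition \eqref{condE} implies $E\in\supp\nu_0$. So
\cite[Theorems 2.1 and 4.1]{LLP} give \eqref{unif} with the supremum taken
over any bounded interval. Applying \eqref{relax} to slowly growing sequences
$t_n$, we deduce that $\rho(E,t)\to\rho_\infty$ as $t\to\infty$. A sequence of
times violating \eqref{unif} could therefore have neither a bounded
subsequence nor a subsequence tending to infinity.
\end{proof}

We finish the section by showing that the form of the theorem is forced.

\begin{proposition}\label{p:sharp}
Let $\rho(0)=(1+\sigma^x)/2$. Then \eqref{unif} becomes false under each of
the following changes:
\begin{enumerate}
\item[(i)] the supremum is placed inside the expectation;
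\item[(ii)] $w$ is replaced by a Wigner matrix whose entries take finitely
many values;
\item[(iii)] $\nu_0$ is allowed to be a point mass;
\item[(iv)] \eqref{condE} is weakened to $E\in\supp\nu_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Dirichlet's approximation theorem, for any finite set of Hamiltonians there
are arbitrarily large times at which all the matrices $e^{-itH}$ are as close
to $1$ as we wish. Since $\rho_\infty$ is diagonal and $\rho(0)$ is not, this
proves (i) and (ii).

For (iii) and (iv), it suffices to find $\nu_0$ and $E$ for which
$\rho_{+-}(E,t)$ does not tend to zero. Indeed, the measure
$(1-\varepsilon)\nu_0+\varepsilon(\delta_E+\delta_{E+1})/2$ satisfies the
hypotheses of Theorem \ref{t:main}. For a sequence of reservoirs with this
limit and with $E_k=E$, there is thus $T_\varepsilon$ such that
$\E|\hr_{+-}(t)|\le\varepsilon$ for all $t\ge T_\varepsilon$ and large $n$.
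Letting $\varepsilon\to0$ slowly with $n$, we obtain reservoirs with limit
$\nu_0$ that violate \eqref{unif}.

If $\nu_0=\delta_0$, we may compute $\rho(0,t)$ with $h=0$. Diagonalizing $w$,
we see that $\Tr\sigma^x\rho(0,t)$ is the average of
\[
\frac{v^2x^2+s^2\cos(2t\sqrt{s^2+v^2x^2})}{s^2+v^2x^2}
\]
over the semicircle law. This has a positive limit, which proves (iii).

For (iv), let $\nu_0$ have density proportional to $x^2(s^2-x^2)_+$, let
$E=0$, and let $v$ be small. The function $f_0$ is bounded, and so is
$f_0(\zeta)/\zeta$, which is the Stieltjes transform of the Lipschitz function
$\nu_0'(x)/x$. There is a real $\lambda=s+O(v^2)$ with
$\lambda-s+v^2f_0(\lambda+s)=0$. At $z=\lambda+iy$ with small $y>0$,
equation \eqref{dyson} gives
\[
\zeta_--\lambda-s=iy+O(v^2|\zeta_+|),\qquad
\zeta_+=iy+O(v^2|\zeta_--\lambda-s|),
\]
because $\zeta_-$ is near $2s$, where $f_0$ is analytic. Hence
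$\zeta_+=iy(1+O(v^2))$, and $\mu_+$ has an atom of mass $1-O(v^2)$ at
$\lambda$. By symmetry, $\mu_-$ has the same atom at $-\lambda$. In the limit
$n\to\infty$ the vectors $\psi_\pm$ therefore evolve, up to errors $O(v)$, by
the phases $e^{\mp i\lambda t}$. So $|\rho_{+-}(0,t)|\ge1/2-O(v)$ for all $t$.
\end{proof}

\section{Van Hove Limit}\label{s:vH}

In \cite[Theorem 5.1]{LLP} the limit $v\to0$ with $v^2t$ fixed is taken after
$n\to\infty$. Theorem \ref{t:sa} allows us to take the two limits together.

\begin{theorem}\label{t:vH}
Let $v=v_n\to0$. Suppose that there are numbers $g_{-1},g_0,g_1$ such that
\begin{equation}\label{reg}
f_0^{(n)}(E_k+2js+v^2\theta)\to g_j\qquad\text{for }j=0,\pm1,\ \Im\theta>0 .
\end{equation}
Put $\gamma_j=2\Im g_j$ and
$p_\alpha(\tau)=\gamma_\alpha\int_0^\tau e^{-(\gamma_0+\gamma_\alpha)u}du$.
Then for $t=\tau/v^2$, in mean and uniformly for bounded $\tau\ge0$,
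\begin{align*}
\hr_{\alpha\alpha}(t)&\to(1-p_\alpha(\tau))\rho_{\alpha\alpha}(0)
+p_{-\alpha}(\tau)\rho_{-\alpha,-\alpha}(0),\\
e^{2i\alpha st}\hr_{\alpha,-\alpha}(t)&\to
e^{i\tau(g_\alpha-\bar g_{-\alpha})}\rho_{\alpha,-\alpha}(0).
\end{align*}
\end{theorem}

\begin{remark}
Suppose that $f_0$ is continuous up to the real axis, as it is under the
hypothesis of \cite[Theorem 5.1]{LLP}, and that $E_k\to E$. Let the $E_j$ be
quantiles of $\nu_0$, so that $|f_0^{(n)}(z)-f_0(z)|\le C/(n\Im z)$. Then
\eqref{reg} holds as soon as $nv^2\to\infty$, with $g_j=f_0(E+2js+i0)$, and
the limits are those of \cite{LLP}. Thus it is enough that the golden rule
width $v^2$ be large compared with the level spacing.
\end{remark}

\begin{proof}
We have $\Im f_0^{(n)}(E_k+iv^2y)\ge(nv^2y)^{-1}$ for every $y>0$. So
\eqref{reg} forces $nv^2\to\infty$. The error in \eqref{finite} is
$O(\tau/(v\sqrt n))$, and it suffices to study $H^\circ$. We omit the
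superscript $(n)$ on $\zeta$, $f_{\alpha\beta}$ and $\cL$.

At $z=E_k+\alpha s+v^2\theta$, write $\zeta_\alpha=E_k+v^2u$ and
$\zeta_{-\alpha}=E_k+2\alpha s+v^2u'$. Then \eqref{dyson} becomes
\[
u=\theta+f_0^{(n)}(E_k+2\alpha s+v^2u'),\qquad
u'=\theta+f_0^{(n)}(E_k+v^2u).
\]
By Montel's theorem the convergence in \eqref{reg} is locally uniform.
Brouwer's theorem and uniqueness of the solution give
$(u,u')\to(\theta+g_\alpha,\theta+g_0)$.

Put $H_\alpha=(H^\circ-E_k-\alpha s)/v^2$. By \eqref{one}, the Stieltjes
transform of the spectral measure of $\psi_\alpha$ for $H_\alpha$ tends to
$-(\theta+g_\alpha)^{-1}$. These measures are therefore tight. So the bounded
functions
\[
J(\tau_1,\tau_2)=\la e^{-i\tau_1H_\beta}\psi_\beta,
Ae^{-i\tau_2H_\alpha}\psi_\alpha\ra
\]
are equicontinuous, and they converge locally uniformly on $[0,\infty)^2$ if
their Laplace transforms converge. By \eqref{two},
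\[
\int_0^\infty\!\!\int_0^\infty e^{-i\bar\theta_1\tau_1+i\theta_2\tau_2}J\,
d\tau_1d\tau_2=\frac{1+o(1)}{(\bar\theta_1+\bar g_\beta)(\theta_2+g_\alpha)}
\cdot\frac{A_{\beta\alpha}+v^2f_{-\beta,-\alpha}A_{-\beta,-\alpha}}
{1-v^4f_{\beta\alpha}f_{-\beta,-\alpha}} .
\]
The first factor tends to the transform of
$e^{-i\bar g_\beta\tau_1+ig_\alpha\tau_2}$. Each $f_{\beta\alpha}$ is a
divided difference of $f_0^{(n)}$, at points determined above.

If $\beta=-\alpha$, then $v^2f_{\beta\alpha}=O(1)$. Also
$v^2f_{-\beta,-\alpha}=O(v^2)$, since the two points are at distance $4s+o(1)$.
The second factor tends to $A_{\beta\alpha}$.

If $\beta=\alpha$, put $r=-i(\theta_2-\bar\theta_1)$. Then
\[
v^2f_{\alpha\alpha}\to\frac{\gamma_0}{r+\gamma_\alpha},\qquad
v^2f_{-\alpha,-\alpha}\to\frac{\gamma_\alpha}{r+\gamma_0}.
\]
For $A=e_{-\alpha,-\alpha}$ the second factor tends to
$\gamma_\alpha(r+\gamma_\alpha)/(r(r+\gamma_0+\gamma_\alpha))$. Multiplication
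by a function of $r$ corresponds to convolution in the direction $(1,1)$. So
the limit of $J(\tau,\tau)$ has Laplace transform
$\gamma_\alpha/(r(r+\gamma_0+\gamma_\alpha))$, and equals $p_\alpha(\tau)$.

It remains to use $\Tr\rho^\circ(t)=1$ and
\[
\Tr A\rho^\circ(t)=\sum_{\alpha,\beta}\rho_{\alpha\beta}(0)
e^{-i(\alpha-\beta)st}J(\tau,\tau),
\]
where $J$ is the function associated with $\alpha$, $\beta$ and $A$.
\end{proof}

Three questions are not answered here. We have no rate in \eqref{unif}, though
\eqref{finite} suggests $n^{-1/2}$ for regular reservoirs. Theorem \ref{t:vH}
is proved only for bounded $\tau$, since Theorem \ref{t:main} keeps $v$ fixed.
Finally, Lemma \ref{l:BH} uses unitary symmetry, so the real symmetric model
of \cite{LP} would require a substitute for it.

\end{document}
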